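\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\def\p{\partial}

\begin{document}

\begin{center}{\bf\Large Defining relations for the semigroup\\[2pt] of theta-curves in 3-manifolds}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\sc Abstract.} {\small We present the semigroup of theta-curves in compact oriented $3$-manifolds by generators and relations. With no assumption on $2$-spheres, this determines which theta-curves have a prime decomposition and how any two decompositions are related. For theta-curves with any number of edges, we prove uniqueness under a hypothesis on spheres whose numerical bound is sharp.}

\section{Introduction}

We study factorizations of theta-curves in arbitrary $3$-manifolds. A {\em theta-curve} consists of a compact connected oriented $3$-manifold and a graph in its interior with two vertices, the leg and the head, and three edges $e_1,e_2,e_3$ running from the leg to the head. Theta-curves are taken up to homeomorphisms respecting orientations and labels. To form the product $xy$, remove balls around the head of $x$ and the leg of $y$ and glue the boundary spheres, matching the labels. This gives a semigroup ${\cal T}$ whose unit, the {\em trivial} theta-curve, is the planar one in $S^3$. A non-trivial theta-curve is {\em prime} if it is not a product of two non-trivial ones. Tying an oriented knot $k$, lying in any $3$-manifold, on the edge $e_i$ of the trivial theta-curve gives a {\em knot-like} theta-curve $\tau_i(k)$.

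Matveev and Turaev \cite{MT} proved that if all $2$-spheres in the ambient manifold separate, then a non-trivial theta-curve is a product of primes, uniquely up to commutation with knot-like factors. We drop the hypothesis and find all the relations that then appear. Their statement needs some notation.

A {\em $q$-point sphere} is an embedded $2$-sphere that avoids the vertices and meets the edges transversely in $q$ points. Let $m_i$ be the positive meridian of $e_i$, so that there are six oriented meridians $\pm m_i$. An oriented circle separating the two points of a $2$-point sphere can be shrunk towards either point. If this gives the meridians $m$ and $m'$, the sphere {\em joins} $m$ to $m'$.

To {\em sum} two oriented strands, remove a small ball centred on each and glue the boundary spheres by an orientation-reversing map. The map must match the entry point of each strand with the exit point of the other. The strands may lie in the same manifold. We use the following constructions.

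\begin{itemize}
\item A theta-curve is {\em link-like} if it is obtained by summing the three edges of the trivial theta-curve with the three components of a link. The ambient manifold of the link may be disconnected, so knot-like theta-curves are link-like.
\item Let $y$ be a theta-curve with a {\em spare knot} $K$, that is, an oriented knot lying in the complement of the graph or in a separate connected manifold. Summing $e_i$ with $\pm K$ gives a theta-curve $y[\pm m_i]$.
\item We put $h_i=\tau_i(S^2\times S^1,\,{\rm pt}\times S^1)$. Summing two edges $e_i,e_j$ of the trivial theta-curve with each other gives $s_{ij}=s_{ji}$. Summing $e_i$ with itself by the other matching, entry to entry, gives a knot-like theta-curve $r_i=\tau_i(\rho)$.
\item Let a sphere $R$ in $\theta$ join $m_i$ to $m_j$ with $j\ne i$, or $m_i$ to $-m_i$. Cutting along $R$ and coning off its two copies gives a theta-curve $\theta_R$. Here and in $s_{ij}$, the edges take the labels of their initial segments.
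\item Exchanging the labels $i,j$ in $x$ gives $x^{(ij)}$. Deleting $e_i$ gives a knot $\kappa_i(x)$, which we orient along $e_{i+1}$ (indices modulo $3$).
\end{itemize}

\begin{theorem}\label{main}
\begin{enumerate}
\item The semigroup ${\cal T}$ is generated by the prime theta-curves and $h_1,h_2,h_3$. A non-trivial theta-curve is a product of primes if and only if it has no $1$-point sphere.
\item Choose in any way a word $w(x)$ in these generators for each $x\in{\cal T}$, with $w(x)=x$ for generators. The following equalities hold. When each factor is replaced by its word, they form a complete set of defining relations for ${\cal T}$.
\begin{itemize}
\item[\rm(R1)] $\lambda\cdot x=x\cdot\lambda$, where $\lambda$ is link-like.
\item[\rm(R2)] $s_{ij}\cdot x=x^{(ij)}\cdot s_{ij}$.
\item[\rm(R3)] $a\cdot y[m]=a\cdot y[m']$ and $y[m]\cdot a=y[m']\cdot a$, where a sphere in $a$ joins $m$ to $m'$.
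\item[\rm(R4)] $a\cdot b=(ab)_R\cdot s_{il}$ for $i\neq l$. Here a sphere in $a$ joins $m_i$ to $-m_j$, a sphere in $b$ joins $-m_j$ to $m_l$, and $R$ is obtained by tubing them together along $e_j$. The label $j$ may equal $i$ or $l$.
\item[\rm(R5)] $h_i\cdot x=h_i\cdot\tau_{i+1}(\kappa_i(x))$.
\end{itemize}
In particular, any two prime decompositions of a theta-curve are related by {\rm(R1)--(R4)}.
\end{enumerate}
\end{theorem}

Our second theorem says when commutations suffice, and it allows any number $n\ge2$ of edges. Fix an oriented sphere $F$ with $n$ labelled points. A {\em $\theta_n$-curve} is a compact connected oriented $3$-manifold with disjoint proper arcs $e_1,\dots,e_n$ and two boundary spheres, the bottom and the top, identified with $F$ and oriented as in $F\times[0,1]$. The edge $e_i$ runs from the $i$-th point of the bottom to the $i$-th point of the top. The product is stacking. Coning off the ends gives knots for $n=2$ and theta-curves for $n=3$.

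A {\em braid} is $F\times[0,1]$ with vertical edges and arbitrary identifications of the ends. Braids form a group, which is trivial for $n\le3$. A non-braid is {\em prime} if it is not a product of two non-braids. A $\theta_n$-curve is {\em supported} in a subsurface $U\subset F$ if it is obtained from the unit $F\times[0,1]$ by replacing $U\times[0,1]$. Two $\theta_n$-curves have {\em disjoint supports} if they are supported in complementary subsurfaces whose common boundary avoids the labelled points. Such curves commute.

A sphere is {\em neutral} if it has the same algebraic intersection number with every edge. All separating spheres are neutral. A $\theta_n$-curve is {\em balanced} if every sphere with at most $2\lfloor n/2\rfloor$ points is neutral. For $n=3$ this means that there is no $1$-point sphere and no sphere joins two distinct meridians.

\begin{theorem}\label{bal}
Let $n\ge2$.
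\begin{enumerate}
\item Every balanced $\theta_n$-curve other than a braid is a product of primes.
\item This decomposition is unique up to the following moves on adjacent prime factors:
$$(pg)\cdot q\leftrightarrow p\cdot(gq),\qquad (ga)\cdot(bg')\leftrightarrow(gb)\cdot(ag').$$
Here $g,g'$ are braids, and $a,b$ have disjoint supports.
\item For every $n$, claim 2 fails if $2\lfloor n/2\rfloor$ is replaced by $2\lfloor n/2\rfloor-1$ in the definition of a balanced curve.
\end{enumerate}
\end{theorem}

For $n=3$, Theorem~\ref{bal} contains the theorem of \cite{MT}, and its hypothesis is necessary in the sense of Corollary~\ref{sharp}. For $n\geq 4$ we do not determine the relations among unbalanced curves.

Prime decompositions of $\theta_n$-curves in $S^3$ are due to Motohashi \cite{Mo}; see \cite{BBK,Ta} for string links. Miyazaki \cite{Miy} treated knots in closed oriented $3$-manifolds. He showed that failures of uniqueness are caused by one knot in $S^2\times S^1$, in whose presence summands can be replaced by their ``conjugates''. The case $m'=-m$ of (R3) is the counterpart of his relation. Relation (R5) is a form of the classical light bulb trick. Hog-Angeloni and Matveev \cite{HM} proved that the pieces left by spherical reductions of a knotted graph are unique, but these pieces do not record how the graph is reassembled. See also \cite{Pe,Ma1} for orbifolds and \cite{Ma2} for an example of non-uniqueness.

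As in \cite{HM,MT}, we compare two splittings and argue by induction, in the manner of Newman's lemma \cite{Ne}. Surgery on intersecting spheres may now produce non-separating ones, so we proceed differently. We enclose the intersection in a circle bundle, a device from the theory of characteristic submanifolds \cite{Ja}, and use the classification of surfaces in its base. The final cut-and-paste step resembles the one used for Seifert surfaces in \cite{Ka}.

\section{Preliminaries on spheres}

In this section $n\geq2$ is arbitrary, and $d=2\lfloor n/2\rfloor$. The {\em exterior} of a $\theta_n$-curve is the complement of open tubes around its edges. The boundaries of the tubes are the {\em edge annuli}. For an oriented surface $D$, let $|D|$ be the number of its points on the edges and put $\nu(D)=(D\cdot e_1,\dots,D\cdot e_n)$.

A {\em splitting sphere} separates the bottom from the top and meets each edge once. We orient it so that $\nu=(1,\dots,1)$. Once identified with $F$, it gives a {\em splitting} $(x,y)$ with $xy=\theta$. Another identification gives $(xg,g^{-1}y)$ for a braid $g$.

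\begin{definition}
A $\theta_n$-curve is admissible if every sphere with at most $d-1$ points is neutral. It is tight if, in addition, its exterior is irreducible.
\end{definition}

For $n=2,3$, admissibility means the absence of $1$-point spheres.

\begin{lemma}\label{prod}
A product $xy$ is admissible (resp.\ balanced) if and only if $x$ and $y$ are. Every splitting sphere of an admissible curve meets the exterior in an incompressible surface.
\end{lemma}

\begin{proof}
Spheres in the factors persist in $xy$. Conversely, suppose that $x,y$ have the property and $xy$ does not. Let $S$ be the gluing sphere. Choose a sphere $R$ violating the property and meeting $S$ in as few circles as possible. Among the innermost discs cut out by $R\cap S$ on $R$ and on $S$, choose $D$ with $|D|$ minimal, taking it in $S$ if possible.

Suppose $D\subset S$. Both discs of $R$ bounded by $\p D$ have at least $|D|$ points. Surgery along $D$ therefore gives two spheres, each with at most $|R|$ points and with fewer circles. Their vectors $\nu$ add up to $\nu(R)$, so one is not neutral. This contradicts the choice of $R$.

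Suppose $D\subset R$. Let $D'\subset S$ be a disc bounded by $\p D$ with $|D'|\le n/2$. Then $|D|<|D'|$. The sphere $D\cup D'$ has at most $d-1<n$ points, so it misses some edge. It meets some other edge exactly once, and it can be pushed into a factor. This is again a contradiction.

Finally, a compressing disc and the smaller of the two discs it cuts off from a splitting sphere would form a non-neutral sphere with at most $d/2\le d-1$ points.
\end{proof}

For a compact connected oriented $3$-manifold $Q$, let $\tau(Q)$ be the connected sum of the unit with $Q$, taken away from the edges. It is central.

\begin{lemma}\label{km}
Every $\theta_n$-curve is uniquely of the form $\theta^*\tau(Q)$, where $\theta^*$ has irreducible exterior. For admissible curves, $(xy)^*=x^*y^*$. In particular, the factors of a tight curve are tight.
\end{lemma}

\begin{proof}
The edge annuli and the two ends form one boundary component $\p_0X$ of the exterior $X$. By the Kneser--Milnor theorem \cite[Theorem 1.5]{Ha}, $X$ is a connected sum of a unique collection of prime manifolds, balls being allowed. So $X=X^*\#Q$, where $X^*$ is the prime summand containing $\p_0X$, and $Q$ is unique. The standard proof passes between two decomposing systems by adding and deleting interior spheres. This only makes or fills spherical holes in the piece containing $\p_0X$. Hence $X^*$ is unique up to a homeomorphism fixing $\p_0X$, and $\theta^*$ is unique.

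If $x,y$ are admissible, the exterior of $x^*y^*$ is glued from irreducible manifolds along an incompressible surface. It is therefore irreducible.
\end{proof}

\begin{lemma}\label{fin}
For admissible $\theta$, the number of non-braid factors in a factorization of $\theta$ has a finite maximum $\ell(\theta)$. We have $\ell(xy)\ge\ell(x)+\ell(y)$, and $\ell$ vanishes exactly on braids. Every admissible non-braid is a product of primes.
\end{lemma}

\begin{proof}
By Lemma~\ref{km}, it suffices to bound $q$ when $\theta=x_1\cdots x_q$ is tight and no $x_j$ is a braid. Glue the top of the exterior to its bottom. The result is irreducible and depends only on $\theta$. It is cut into the exteriors of the $x_j$ by $q$ disjoint incompressible surfaces. Each has one boundary circle on each of $n$ boundary tori, so it is also boundary-incompressible.

By Haken's finiteness theorem \cite[Theorem III.20]{Ja}, any sufficiently large disjoint family of such surfaces contains two parallel ones. An incompressible surface in a product whose boundary is that of a level is isotopic to a level \cite[\S3]{Wa}. Thus for large $q$ some $x_j$ is a braid, a contradiction.

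The inequality is clear. It gives $\ell(1)=0$, and hence $\ell(g)=0$ for all braids $g$. A factorization into $\ell(\theta)$ non-braids consists of primes.
\end{proof}

\section{From links to theta-curves}

Here $n=3$. A theta-curve is link-like exactly when it is supported in three disjoint discs $D_1,D_2,D_3$ around the labelled points. Indeed, the sums with the link are made along the spheres $\p(D_i\times[0,1])$. Since the edges have product neighbourhoods, every theta-curve is supported in the complement of these discs. This proves (R1).

\begin{lemma}\label{supp}
If two theta-curves have disjoint supports, one of them is link-like.
\end{lemma}

\begin{proof}
Each circle in the common boundary of the supports bounds a unique disc with at most one labelled point. These discs are nested or disjoint. The complement of their union lies in one support, so the other support lies in their union. This union is contained in three disjoint discs with one labelled point each.
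\end{proof}

Let $y$ be a theta-curve with a framed spare knot $K$. Let $c$ be an oriented framed circle that lies in the component of the graph and misses the graph and $K$. Remove tubular neighbourhoods of $c$ and $K$, and glue the boundary tori by exchanging meridians and longitudes. The result is the {\em splice} $y[c]$. It is unchanged by isotopy of $c$.

Take $c=\pm m_i$, framed by its disc, and a ball $B\supset c$ meeting $e_i$ in a diameter. The exterior of $c\cup e_i$ in $B$ is a thickened torus in which the longitude of $c$ is parallel to $\pm m_i$. So $B$ with $c$ drilled out is a copy of a tubular neighbourhood of $K$ with a ball centred on $K$ removed. Hence $y[c]$ is the theta-curve $y[\pm m_i]$ of the introduction, for any framing of $K$.

If a sphere in $a$ joins $m$ to $m'$, then $m$ and $m'$ are isotopic as framed circles in both $ay$ and $ya$. This proves (R3).

\section{Spherical reductions}

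We keep $n=3$. The pairs $(m_i,m_j)$ with $i\ne j$ and the pairs $(m_i,-m_i)$ are called {\em special}. We attach to them the theta-curves $t=s_{ij}$ and $t=r_i$, respectively.

\begin{lemma}\label{detach}
Let $t$ be attached to a special pair $(m,m')$. Then $\theta=xt$ if and only if $x=\theta_R$ for a sphere $R$ joining $m$ to $m'$. The only pairs of distinct meridians joined by spheres in $t$ are $\pm\{m,m'\}$. The equalities {\rm(R2)} and {\rm(R4)} hold.
\end{lemma}

\begin{proof}
The inverse of the reduction along $R$ is the operation defining $t$, performed on $x=\theta_R$. A gluing map of spheres with two marked points is determined up to isotopy by the matching of the points. The two balls can also be moved along their edges. Moving them to the head gives $xt$, which proves the first claim. For $t=s_{ij}$, moving them to the leg gives $s_{ij}x^{(ij)}$, which proves (R2). The sphere $R$ in (R4) joins $m_i$ to $m_l$, so (R4) follows too.

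The ambient manifold of $t$ is $S^2\times S^1$. For a sphere in $s_{12}$ we have $\nu=(q+p,q-p,q)$, and for a sphere in $r_1$ we have $\nu=(q+2p,q,q)$, with $p,q\in\mathbb Z$. If the sphere has two points, then $q=0$ and $|p|\le1$. This gives the remaining claim.
\end{proof}

\begin{lemma}\label{bulb}
If $\theta$ has a $1$-point sphere meeting $e_i$, then $\theta=h_ix$ for some $x$, and $\theta$ is not prime. Moreover, $h_ix=h_ix'$ if and only if $\kappa_i(x)=\kappa_i(x')$. In particular, {\rm(R5)} holds.
\end{lemma}

\begin{proof}
Cut along the sphere and fill in two balls. The other two edges form a knot $k$ in the resulting connected manifold. The edge $e_i$ becomes two arcs leading from the vertices to the balls. An ambient isotopy preserving $k$ contracts each arc, with its ball, to a standard position near its vertex. The regluing of the two spheres is unique up to isotopy. Thus $k$ determines $\theta$.

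For the evident sphere in $h_ix$ we get $k=\kappa_i(x)$. Hence $\theta=h_i\tau_{i+1}(k)$, and $h_ix$ depends only on $\kappa_i(x)$. It follows that $\theta=\theta\,\tau_i(k')$ for any knot $k'$ in $S^3$, so $\theta$ is not prime. Finally, $\kappa_i(h_ix)=\kappa_i(x)\,\tau(S^2\times S^1)$, and this determines $\kappa_i(x)$ by Lemma~\ref{km} with $n=2$.
\end{proof}

\section{Digression into surfaces}

We use the classification of surfaces in the following form. Take two compact connected surfaces with the same Euler characteristic. A homeomorphism of their boundaries extends over them if both are non-orientable, or if both are oriented and it preserves the boundary orientations.

Consider disjoint proper arcs in a compact surface $\Sigma$, and a two-sided circle $\gamma$ missing them. Cut $\Sigma$ along $\gamma$ and cap one of the two new boundary circles with a disc $\Delta$. Push one of the arcs across $\Delta$, and then restore $\Sigma$. We call this a {\em slide} over $\gamma$. Equivalently, we may keep the arcs fixed and drag $\Delta$ across one of them.

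\begin{lemma}\label{arcs}
Let $\delta,\delta'$ be proper arcs with the same ends in a compact connected surface $\Sigma$. Suppose that the loop $\delta\cup\delta'$ preserves orientation. Then $\delta$ and $\delta'$ are related by slides and homeomorphisms fixing $\p\Sigma$.
\end{lemma}

\begin{proof}
Let $\Sigma_\delta,\Sigma_{\delta'}$ be the surfaces obtained by cutting along the arcs. By the hypothesis, the identity of $\p\Sigma$ extends to an identification $\p\Sigma_\delta\to\p\Sigma_{\delta'}$ compatible with regluing. It suffices to extend it over the surfaces, possibly after slides.

Case 1: the ends lie on different boundary circles. Both cut surfaces are connected and are orientable exactly when $\Sigma$ is. The classification applies, with the orientations induced from $\Sigma$ in the orientable case.

Case 2: the ends are joined by an arc $L\subset\p\Sigma$, and $\delta\cup L$ preserves orientation. Then $\delta\cup L$ gives a boundary circle of $\Sigma_\delta$. A slide over a parallel copy of this circle makes $\delta$ parallel to $L$. The same can be done with $\delta'$.

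Case 3: the ends are joined by $L\subset\p\Sigma$, and $\delta\cup L$ reverses orientation. Then $\Sigma_\delta$ is connected, and both copies of $\delta$ lie on one boundary circle $C$. Drag $\Delta$ across $\delta$ and return it to its place along a collar of $C$. It comes back with the opposite orientation. So a slide changes $\Sigma_\delta$ by cutting along $\gamma$ and regluing by a reflection.

The two cut surfaces have the same Euler characteristic and the same number of boundary circles, so both or neither are planar. If neither is, slides over non-separating circles, where needed, make both non-orientable. If both are, a slide over a circle parallel to a boundary circle other than $C$ reverses the orientation induced on that circle alone. We can thus match the boundary orientations. In both cases the classification applies.
\end{proof}

A {\em cut} of a connected oriented surface is a system $\alpha=\alpha_1$ or $\alpha=\alpha_1\cup\alpha_2$ of disjoint proper arcs dividing it into a lower and an upper side, with each arc adjacent to both sides. The cut is {\em reduced} if every component of a side that is not adjacent to $\alpha_1$ is a disc. Relative to two cuts, a point has one of four {\em positions}.

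\begin{lemma}\label{model}
Let $\alpha,\beta$ be reduced cuts of $\Sigma$. Let $\alpha',\beta'$ be reduced cuts of a connected planar surface $\Lambda$ such that $\alpha'_1$ crosses $\beta'_1$. Suppose that $\p\Lambda$ is identified with the union of the circles of $\p\Sigma$ meeting $\alpha\cup\beta$, preserving orientations, positions, and the ends of each arc. Suppose also that corresponding sides have equally many components. Then, after moving $\beta$ by a homeomorphism fixing $\p\Sigma$, the triple $(\Sigma,\alpha,\beta)$ is obtained from $(\Lambda,\alpha',\beta')$ by adding holes and handles away from the arcs.
\end{lemma}

\begin{proof}
All four positions occur near a crossing of $\alpha'_1$ and $\beta'_1$. For each remaining circle of $\p\Sigma$, make a hole there in the same position. Let $g$ be the genus of $\Sigma$, and let $g_\alpha,g_\beta\le g$ be the genera of the lower sides of $\alpha,\beta$. Near the crossing add $g$ handles, with exactly $g_\alpha$ below $\alpha'$ and exactly $g_\beta$ below $\beta'$. Call the result $\Sigma'$.

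Corresponding components of the sides of $\alpha$ and $\alpha'$ now have the same oriented boundary and the same Euler characteristic. So the boundary identification extends to $f_1\colon(\Sigma,\alpha)\to(\Sigma',\alpha')$. Likewise it extends to $f_2\colon(\Sigma,\beta)\to(\Sigma',\beta')$. Move $\beta$ by $f_1^{-1}f_2$.
\end{proof}

\section{Fibred regions}\label{fibred}

Consider finitely many annuli in the exterior of $\theta$ that are in general position and meet only in circles essential in them. Their union is fibred by circles. This fibration extends to a circle bundle $\pi\colon W\to\Sigma$ on a regular neighbourhood, and each annulus is the preimage of an arc.

Since $W$ is orientable and $\Sigma$ has no closed components, $W=(\widetilde\Sigma\times S^1)/\mathbb Z_2$. Here $\widetilde\Sigma$ is the orientation cover and $\mathbb Z_2$ acts on $S^1$ by a reflection. Thus a loop in $\Sigma$ reverses the fibre exactly when it reverses orientation. A homeomorphism of $\Sigma$ fixing $\p\Sigma$ lifts to one of $W$ fixing $\p W$, and so extends to a self-homeomorphism of $\theta$.

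For the rest of this section, $n=3$ and $\theta$ is tight. Take two spheres, each a $2$-point sphere or a splitting sphere. They meet the exterior in incompressible annuli or pairs of pants. Since the exterior is irreducible, an isotopy removes all contractible circles of intersection. Every remaining circle is boundary-parallel in both surfaces. In each pair of pants, choose three disjoint boundary collars containing all these circles.

Apply the construction above to the edge annuli, the annuli of the $2$-point spheres, and these collars. We call $W$ the {\em fibred region} of the two spheres. The edge annuli lie over arcs $E_1,E_2,E_3\subset\p\Sigma$, and each component of $\Sigma$ contains some $E_i$. Ends of arcs can be moved along $E_i$ by an isotopy of $\theta$.

A proper arc with ends on $E_1\cup E_2\cup E_3$ defines a $2$-point sphere. It joins $m$ to $m'$ if transport of the fibre along the arc takes $m$ to $m'$. Any path with such ends can be replaced by an embedded arc with the same transport. Indeed, one can smooth its double points so that it stays connected, and this preserves its homology class modulo $2$.

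Slides also have a meaning in $\theta$. Cut $\theta$ along the torus $\pi^{-1}(\gamma)$. Fill one side with $\Delta\times S^1$, extending the bundle. Fill the other with a solid torus whose meridian is the fibre, and let $K$ be its core. We obtain a theta-curve $y$ with spare knot $K$. For a suitable framing of $K$ we have $\theta=y[c]$, where $c$ is the fibre over the centre of $\Delta$, framed by nearby fibres. A slide keeps the sphere fixed in $y$ and moves $c$ across it through fibres.

Write $m\sim_\theta m'$ if a sphere in $\theta$ joins $m$ to $m'$. This relation is invariant under changing both signs.

\begin{lemma}\label{join}
For tight $\theta$, the relation $\sim_\theta$ is an equivalence relation. If $\theta=ab$, it is generated by $\sim_a$ and $\sim_b$.
\end{lemma}

\begin{proof}
Small spheres give reflexivity, and symmetry is clear. For transitivity, form the fibred region of two spheres, concatenate their arcs, and replace the path by an embedded arc.

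A $2$-point sphere in $ab$ can be isotoped to meet the gluing sphere only in essential circles. On the gluing sphere these are parallel to meridians. They cut the annulus of the $2$-point sphere into annuli lying in the factors. Push the boundary of each onto the edge annuli and cap it with two meridian discs. This gives a chain of $2$-point spheres in $a$ and $b$.
\end{proof}

\begin{lemma}\label{compare}
Let $t$ be attached to a special pair $(m,m')$, and let $\theta=xt=x't$ be tight. Then $x$ and $x'$ are related by replacements $y[m]\leftrightarrow y[m']$.
\end{lemma}

\begin{proof}
By Lemma~\ref{detach}, $x=\theta_R$ and $x'=\theta_{R'}$ for spheres joining $m$ to $m'$. In their fibred region the spheres lie over arcs, which we move to have the same ends. Both arcs transport $m$ to $m'$, so Lemma~\ref{arcs} applies.

Homeomorphisms do not change the reduction. A slide changes it from $y_R[c]$ to $y_R[c']$, where $c,c'$ are the push-offs of an equator of $R$ to its two sides. After the reduction, these circles, suitably oriented, are $m$ and $m'$ in some order.
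\end{proof}

\section{Compatible spheres}

Let $S_1,S_2$ be splitting spheres in general position in a $\theta_n$-curve. An oriented circle $c\subset S_1\cap S_2$ is the oriented boundary of a disc $D_j(c)\subset S_j$. Let $J_j(c)$ be the set of labels of the edges meeting this disc.

\begin{definition}
The spheres are compatible if for every $c$ the sets $J_1(c)$ and $J_2(c)$ equal the same non-empty proper subset $J(c)$ of $\{1,\dots,n\}$.
\end{definition}

\begin{lemma}\label{refine}
With suitable identifications with $F$, compatible spheres give splittings $(ua,bv)$ and $(ub,av)$, where $a,b$ have disjoint supports.
\end{lemma}

\begin{proof}
Group the circles into classes according to the partition of the labels that they define. Orient the circles of one class so that $J(c)=J$ for all of them. On $S_j$ they are parallel in an annulus $A_j$ that meets no edge and no other circle. Form the bundle $W\to\Sigma$ around $A_1\cup A_2$. The orientations of the circles agree along both annuli, so $\Sigma$ is orientable. The annuli $A_1,A_2$ lie over arcs $\alpha,\beta$, and each arc is a cut of $\Sigma$. Orient both arcs away from the discs containing the points labelled by $J$. Their upper sides are then both on the left or both on the right.

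Take $i\in J$. The point $S_1\cap e_i$ is below $S_2$ if and only if $S_2\cap e_i$ is above $S_1$. In either sphere this point is separated from $A_j$ by the same circles, namely those with $i\in J(c)\subsetneq J$. Hence the initial point of $\alpha$ is below $\beta$ if and only if the initial point of $\beta$ is above $\alpha$.

Both ends of a separating arc lie on one boundary circle. If the class has an odd number of circles, the ends of $\alpha$ and $\beta$ therefore alternate on one circle. Let $\Lambda$ be a disc with two chords $\alpha',\beta'$ crossing once.

If the number is even, we may assume by symmetry that both ends of $\alpha$ are below $\beta$ and both ends of $\beta$ are above $\alpha$. Then the lower boundary arc $L$ joining the ends of $\alpha$ is disjoint from the upper boundary arc $L'$ joining the ends of $\beta$. Let $\Lambda$ be a disc or annulus bounded by the circles containing $L$ and $L'$. Draw $\alpha',\beta'$ parallel to $L,L'$, and push a finger of $\alpha'$ across $\beta'$ through the region between them. The two crossings occur in the same order along both oriented arcs.

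Apply Lemma~\ref{model}, and do the same for every class. The regions $W$ can be chosen disjoint, and we only move $S_2$ by a self-homeomorphism of $\theta$. The spheres remain compatible. Moreover, now
$$D_1(c)\subset D_1(c')\iff D_2(c)\subset D_2(c').$$
Within a class this holds by construction, and for different classes both sides mean $J(c)\subsetneq J(c')$. So the pieces into which the circles cut the two spheres correspond, with the same oriented boundaries and the same labels. Hence there is a homeomorphism $\phi\colon S_1\to S_2$ preserving orientations and labels and fixing $S_1\cap S_2$.

Let $U\subset S_1$ be the part above $S_2$, and $V$ the part below. Then $\phi(U)$ lies below $S_1$ and $\phi(V)$ lies above it. Indeed, this holds at the labelled points, and sides alternate across the circles. Identify $S_1$ with $F$, and use $\phi$ to identify $S_2$ with $F$.

The region below both spheres is cut off by the splitting sphere $\phi(U)\cup V$; call it $u$. The region above both is cut off by $U\cup\phi(V)$; call it $v$. Let $a$ be obtained from the unit by replacing $U\times[0,1]$ with the region below $S_1$ and above $S_2$, whose frontier is $\phi(U)\cup U$. Define $b$ likewise from $V$ and the region above $S_1$ and below $S_2$. These four curves have the required properties.
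\end{proof}

\begin{lemma}\label{ladder}
Let $n=3$, and let $\theta$ be tight with no sphere joining a special pair. Given two splittings of $\theta$, one can apply {\rm(R3)} at most once to each so that they are given by compatible spheres.
\end{lemma}

\begin{proof}
Form the fibred region of the splitting spheres $S_1,S_2$. Inside it, $S_1$ lies over three arcs $\alpha_i$ starting on $E_i$, and $S_2$ lies over three such arcs $\beta_i$. The remaining part of $S_j$ in the exterior is a pair of pants $P_j$ missing the other sphere.

By the hypothesis, $\Sigma$ is orientable, and transport from $E_i$ to $E_j$ for $j\ne i$ can only take $m_i$ to $-m_j$. In particular, no component contains all three $E_i$. It suffices to achieve
$$\alpha_i\cap\beta_j=\emptyset\quad\mbox{for } i\ne j.\eqno(*)$$
Indeed, a fibre over $\alpha_i\cap\beta_i$ oriented like $m_i$ has $J_1=J_2=\{i\}$. If the $E_i$ lie in three different components, $(*)$ holds already. So we may assume that one component $\Sigma_0$ contains $E_1,E_2$ and another contains $E_3$.

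The arcs $\alpha_3,\beta_3$ separate their component, so they end on the boundary circle containing $E_3$. Follow the complement of $E_3$ in this circle from the bottom to the top. It crosses each of the two arcs once; say it crosses $\alpha_3$ first. Then $P_1$ is below $S_2$, and $P_2$ is above $S_1$. Move the initial points so that $\alpha_i$ also starts below $\beta_i$.

Consider the cuts $\alpha=\alpha_1\cup\alpha_2$ and $\beta=\beta_1\cup\beta_2$ of $\Sigma_0$. On the boundary circles meeting them, only three positions occur. We call them {\em levels}: below both cuts, above $\alpha$ and below $\beta$, and above both. Removing $E_1,E_2$ and the terminal points of the four arcs from these circles leaves six arcs, two at each level.

The oriented boundary runs up one of $E_1,E_2$ and down the other. This leaves two possibilities at each level. At the lowest level, for example, the four ends are the bottom ends $o_i$ of $E_i$ and the terminal points $z_i$ of $\alpha_i$. For one orientation of $\Sigma_0$, the arcs start at $o_1,z_2$ and end at $z_1,o_2$. So they are either $o_1z_1,\ z_2o_2$ or $o_1o_2,\ z_2z_1$. The other levels are similar.

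These circles are therefore the boundary of a planar {\em ladder}. It has two rectangular rails, the $i$-th having $E_i$ as its outer side and being crossed by disjoint arcs $\alpha'_i,\beta'_i$. It has a rung at each level where the second possibility occurs.

We now reduce $\alpha$. Every component of a side of $\alpha$ is adjacent to $\alpha_1$ or $\alpha_2$. If the corresponding side of $\alpha'$ has a rung, then $\alpha_1,\alpha_2$ lie on one boundary circle of this side, and the side is connected. If it has no rung, they lie on different boundary circles. If both sides have rungs, we do nothing.

Otherwise there is a side without a rung whose opposite side is connected. (If there are no rungs at all, use the connectedness of $\Sigma_0$.) In the former side, let $\gamma$ be parallel to the boundary circle containing $\alpha_2$. Put the cap $\Delta$ on the side of $\gamma$ facing that circle. Drag $\Delta$ across $\alpha_2$, through the opposite side, and back across $\alpha_1$. The side without a rung now consists of a disc adjacent to $\alpha_2$ and a connected surface adjacent to $\alpha_1$. By Section~\ref{fibred}, its factor changes from $y[-m_2]$ to $y[m_1]$ for some $y$. The opposite factor is unchanged, and it contains a sphere joining $m_1$ to $-m_2$. So this is an instance of (R3). Reduce $\beta$ in the same way.

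In each rail, push a finger of $\alpha'_i$ across $\beta'_i$. If there is a rung, let $\Lambda$ be the ladder. If there is none, then each of $\alpha,\beta$ has exactly one connected side, and these two sides specify a position. Join the rails by a tube, respecting orientations, with both feet in this position. Let $\Lambda$ be the resulting annulus. In both cases Lemma~\ref{model} applies to $\Sigma_0$ and $\Lambda$, and it gives $(*)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

By Lemma~\ref{bulb}, primes are admissible, and a non-admissible theta-curve has a factor $h_i$. Removing this factor lowers the first Betti number of the ambient manifold. Claim 1 now follows from Lemmas~\ref{prod} and~\ref{fin}.

The equalities (R1)--(R5) were proved above. Call two words {\em equivalent} if they are related by the corresponding relations. We must show that all words representing a given $\theta$ are equivalent.

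{\em Tight theta-curves.} We use induction on $\ell(\theta)$. If $\theta$ is trivial or prime, it has only one word. Otherwise the induction hypothesis lets us rewrite freely any subword other than the whole word. So it suffices to compare the words $w(a)w(b)$, where $\theta=ab$ and $a,b$ are non-trivial. We omit $w$ from the notation.

Let $t$ be attached to a special pair. Say that a word {\em can end in $t$} if it is equivalent to $x\cdot t$ for some $x$. By Lemma~\ref{compare} and (R3), all words for $\theta$ that can end in the same $t$ are equivalent. If the pair is joined in $a$ or in $b$, then $a\cdot b$ can end in $t$. Indeed, we detach $t$ by Lemma~\ref{detach} and, if necessary, move it past $b$ by (R1) or (R2).

Case 1: no special pair is joined in $\theta$. By Lemmas~\ref{ladder} and~\ref{refine}, any two splittings are equivalent to words $u\cdot a'\cdot b'\cdot v$ and $u\cdot b'\cdot a'\cdot v$, where $a',b'$ have disjoint supports. These words are equivalent by Lemma~\ref{supp} and (R1).

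Case 2: $m_i\sim_\theta-m_i$ for some $i$, but $m_1,m_2,m_3$ are pairwise inequivalent. The class of $m_i$ is invariant under change of sign, so it is $\{\pm m_i\}$. By Lemma~\ref{join}, this pair is joined in $a$ or in $b$. Thus every splitting can end in $r_i$.

Case 3: two of $m_1,m_2,m_3$ are equivalent. We first show that $a\cdot b$ can end in some $s_{il}$. We may assume that neither factor joins two distinct meridians of the same sign. By Lemma~\ref{join}, some chain of $\sim_a$ and $\sim_b$ connects two such meridians. Take a shortest one. Every step changes the sign, the steps alternate between $a$ and $b$, and no meridian is repeated. Up to reversal and change of sign, the first two steps are $m_i\sim_a-m_j\sim_b m_l$ with $i\ne l$. So (R4) applies.

If only one pair among $m_1,m_2,m_3$ is equivalent, we are done. Suppose that all three are equivalent. By symmetry, it remains to show that a word $x\cdot s_{12}$ for $\theta$ can also end in $s_{13}$ and in $s_{23}$.

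If $m_3\sim_x m_1$, then $x=x's_{13}$, and (R2) gives
$$s_{13}\cdot s_{12}=s_{23}\cdot s_{13}=s_{12}\cdot s_{23}.$$
The case $m_3\sim_x m_2$ is symmetric.

Assume that neither holds. The classes of $\sim_{s_{12}}$ are $\pm\{m_1,m_2\}$, $\{m_3\}$ and $\{-m_3\}$. By Lemma~\ref{join}, after exchanging the labels $1,2$ if necessary, $m_3\sim_x-m_1$. Then $-m_3\sim_x m_1$, so the $\sim_x$-class of $m_3$ lies in $Z=\{m_3,-m_1,-m_2\}$.

The set $Z$ is a union of $\sim_{s_{12}}$-classes but not of $\sim_\theta$-classes. Hence $-m_2$ is $\sim_x$-equivalent to one of $-m_3,m_1,m_2$. The first two options would give $m_2\sim_x m_3$. Therefore $m_2\sim_x-m_2$, and the $\sim_x$-class of $m_3$ is $\{m_3,-m_1\}$.

Write $x=x'r_2$. By Lemmas~\ref{detach} and~\ref{join}, $m_3\sim_{x'}-m_1$. Relations (R1) and (R2) give
$$r_2\cdot s_{12}=s_{12}\cdot r_2=r_1\cdot s_{12}.$$
So we may replace $x$ by $x'r_1$, in which $m_3\sim-m_1\sim m_1$. This returns us to the case already treated.

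{\em Admissible theta-curves.} No letter $h_i$ occurs. By Lemma~\ref{km}, each letter is tight or equals $\tau(Q)$ with $Q$ prime. The letters $\tau(Q)$ are link-like, and we move them to the right by (R1). They are determined by $\theta$ up to order, and the remaining word represents $\theta^*$. The tight case applies.

{\em Arbitrary theta-curves.} We use induction on the first Betti number, and may assume that $\theta$ is not admissible. By Lemma~\ref{prod}, every word for $\theta$ contains some $h_i$. By (R1) and the induction hypothesis, two given words are equivalent to $h_i\cdot x$ and $h_j\cdot x'$. If $i=j$, then $\kappa_i(x)=\kappa_i(x')$ by Lemma~\ref{bulb}, and (R5) shows that the words are equivalent.

If $i\ne j$, we may assume that $j=i+1$. The knot $\kappa_i(\theta)=\kappa_i(x)\,\tau(S^2\times S^1)$ has a $1$-point sphere coming from $h_j$. By Lemma~\ref{prod} with $n=2$, so does $\kappa_i(x)$. Hence $\tau_j(\kappa_i(x))=h_jx''$ for some $x''$, by Lemma~\ref{bulb}. By (R5), the induction hypothesis and (R1), the word $h_i\cdot x$ is equivalent to $h_j\cdot h_i\cdot x''$. Both words now begin with $h_j$, and the previous paragraph applies. \qed

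\section{Proof of Theorem~\ref{bal}}

Claim 1 follows from Lemma~\ref{fin}. For claim 2 we need one more lemma.

\begin{lemma}\label{comp}
In a tight balanced $\theta_n$-curve, any two splitting spheres can be made compatible by an isotopy.
\end{lemma}

\begin{proof}
Let $D,D'$ be embedded discs with the same oriented boundary, each with at most $n/2$ points, whose interiors meet transversely in circles. We claim that $\nu(D)-\nu(D')$ is a multiple of ${\bf1}=(1,\dots,1)$. If there are no circles, this is the hypothesis.

Otherwise, among the subdiscs of $D$ and $D'$ bounded by these circles, choose an innermost one $B$ with the fewest points. Say $B\subset D$, and let $B'\subset D'$ have the same boundary. Then $|B|\le|B'|$. The embedded sphere $B\cup B'$ has at most $d$ points, so it is neutral. Replace $B'$ by a parallel copy of $B$. This reduces the number of circles, does not increase $|D'|$, and preserves $\nu(D')$ modulo ${\bf1}$. The claim follows by induction.

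Now isotope the spheres so that every intersection circle $c$ is essential in both punctured spheres. Apply the claim to the smaller discs bounded by $c$ in the two spheres. It shows that the indicator vectors of $J_1(c)$ and $J_2(c)$ differ by a multiple of ${\bf1}$. Both sets are non-empty and proper, so they are equal.
\end{proof}

A curve $\tau(Q)$ is supported in a small disc around a labelled point, and any curve is supported in the complement of that disc. So the two moves let us collect all factors $\tau(Q)$ on the right, in any order, and shift the accompanying braids to the left. By Lemma~\ref{km}, we may assume that $\theta$ is tight.

We use induction on $\ell(\theta)$, the case of prime $\theta$ being clear. Let $\theta=p_1p_2\cdots=q_1q_2\cdots$ be two prime decompositions. Apply Lemmas~\ref{comp} and~\ref{refine} to the spheres cutting off $p_1$ and $q_1$. After moves of the first kind,
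$$p_1=ua,\qquad p_2\cdots=bv,\qquad q_1=ub,\qquad q_2\cdots=av,$$
where $a,b$ have disjoint supports.

If $u$ is not a braid, then $a$ and $b$ are braids. Moves of the first kind make both first factors equal to $u$, and the induction hypothesis applies to $abv=bav$.

If $u$ is a braid, then $a$ and $b$ are prime. If $v$ is also a braid, the decompositions differ by one move of the second kind. Otherwise, by induction, we can change their tails to $b$ and to $a$, each followed by the same decomposition of $v$. Again they differ by one move of the second kind. This proves claim 2.

For claim 3, let $k$ be a knot in $S^3$ different from its reverse $-k$; such knots exist by \cite{Tr}. Deleting an edge in (R3) with $a=r_1$ gives $\rho k=\rho(-k)$. Regard these knots as $\theta_2$-curves. Replace the first edge by $q=\lfloor n/2\rfloor$ parallel copies and the second by $n-q$ copies, and denote this operation by a tilde. A change of framing multiplies the result by a braid. Hence
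$$\theta=\widetilde\rho\cdot\widetilde k=\widetilde\rho\cdot\widetilde{(-k)}\,g$$
for some braid $g$.

A sphere in $\theta$ has intersection number $2\mu+\eta$ with each of the first $q$ edges and $\eta$ with each of the others, for some integers $\mu,\eta$. If it is not neutral, it has at least $q(|2\mu+\eta|+|\eta|)\ge2q$ points. So $\theta$ satisfies the weakened hypothesis. By Lemma~\ref{fin}, its displayed factors have prime decompositions.

Given a prime decomposition, take the factors whose ambient manifold is $S^2\times[0,1]$. The edges $e_1,e_n$ of each form a knot in $S^3$. The connected sum of these knots is unchanged by both moves. Using the same decomposition of $\widetilde\rho$ in the two products above, we obtain $k_0\#k$ and $k_0\#(-k)$ for some $k_0$. These knots differ, since prime decompositions of knots in $S^3$ are unique \cite{Sc}. \qed

\section{Corollaries}

We return to $n=3$.

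\begin{corollary}\label{free}
The balanced theta-curves form a subsemigroup of ${\cal T}$ containing all factors of its elements. It is the direct product of the free monoid on the balanced primes that are not link-like and the free commutative monoid on those that are.
\end{corollary}

\begin{proof}
Combine Lemmas~\ref{prod} and~\ref{supp}, relation (R1) and Theorem~\ref{bal}.
\end{proof}

If all spheres separate, then the three link components defining a link-like theta-curve lie in different manifolds. A link-like prime is then knot-like, and Corollary~\ref{free} gives the theorem of \cite{MT}.

\begin{corollary}\label{sharp}
A theta-curve $\theta$ is balanced if and only if, for every $i$ and every non-trivial knot $k$ in $S^3$, the theta-curve $\theta\,\tau_i(k)$ has a prime decomposition whose factors are unique up to order.
\end{corollary}

\begin{proof}
If $\theta$ is balanced, apply Corollary~\ref{free}. If $\theta$ has a $1$-point sphere, then $\theta\,\tau_i(k)$ has no prime decomposition. In the remaining case $\theta$ is a product of primes, and a sphere joins some $m_i$ to $\varepsilon m_j\ne m_i$, where $\varepsilon=\pm1$. By (R3), $\theta\,\tau_i(k)=\theta\,\tau_j(\varepsilon k)$. Take $k$ prime with $k\ne-k$. The maps $\tau_i$ take prime knots to prime theta-curves \cite[Lemma 2]{MT}. So $\tau_i(k)$ and $\tau_j(\varepsilon k)$ are distinct primes, and we get two different collections of factors.
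\end{proof}

\end{document}
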